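\documentclass[english]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{microtype}

\title{Five Hops Are Necessary and Sufficient for Linear-Size Spanners of String Graphs and Fat Objects}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Five Hops Are Necessary and Sufficient}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Hop spanners, string graphs, fat objects, chordal graphs, inverse Ackermann function}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\widehat{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Ack}{\operatorname{Ack}}

\begin{document}

\maketitle

\begin{abstract}
Chan and Huang (SoCG 2023) proved that string graphs, and intersection graphs of fat objects in $\R^d$, have $O_k(1)$-hop spanners with $O(n\alpha_k(n))$ edges, where $\alpha_k$ is the $k$-th level of the inverse Ackermann hierarchy. They asked whether the size can be made linear or whether an inverse Ackermann factor is unavoidable. Later structural theorems imply linear size for large constant stretch.

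We determine the exact stretch at which linear size becomes possible. Every string graph, and every intersection graph of fat objects in a fixed dimension, has a \emph{5-hop} spanner with $O(n)$ edges. For both classes, \emph{4-hop} spanners may require $\Omega(n\alpha(n))$ edges. This lower bound holds already for horizontal and vertical segments, for fat convex polygons in the plane, and for chordal graphs. For the last two families, we also show that 3-hop spanners may require $\Omega(n\log\log n)$ edges.

The upper bounds use a constant number of breadth-first searches and no separator theorem. The lower bounds come from a family of paths in a recursively defined tree.
\end{abstract}

\section{Introduction}

A \emph{$t$-hop spanner} of an unweighted graph $G$ is a subgraph $\GG$ in which the endpoints of every edge of $G$ are at distance at most $t$. We call $t$ the \emph{hop stretch}, and the number of edges of $\GG$ its \emph{size}. For general $n$-vertex graphs, no constant hop stretch allows linear size, because there are graphs of large girth with a superlinear number of edges. Much more is possible for \emph{geometric intersection graphs}, whose vertices are geometric objects and whose edges are the intersecting pairs. We study two broad classes: \emph{string graphs}, defined by arbitrary curves in the plane, and intersection graphs of \emph{fat objects} in $\R^d$.

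\subparagraph*{Previous results.}
Conroy and T\'oth~\cite{CT} gave 2-hop spanners of linear size for unit disks, and 3-hop spanners of near-linear size for fat convex bodies and for axis-aligned rectangles in the plane. Chan and Huang~\cite{CH} then obtained:
\begin{itemize}
\item for string graphs, size $O(n\log^3n)$ with 3 hops, $O(n\log\log n)$ with 7 hops, and $O(n\alpha_k(n))$ with $\frac34(5^k-1)$ hops for every $k\ge2$;
\item for fat objects in $\R^d$, size $O(n\log n)$ with 3 hops, $O(n\log\log n)$ with 6 hops, and $O_{d,k}(n\alpha_k(n))$ with $O(3^k)$ hops.
\end{itemize}
Here $\alpha_1=\log$, $\alpha_2=\log^*$, and so on, and subscripts of $O$ list the parameters treated as constants. Bhore et al.~\cite{BCHST} proved many further bounds for 2 and 3 hops, mostly in higher dimensions. Chordal graphs, which are string graphs, were treated much earlier by Peleg and Sch\"affer~\cite{PS}, who achieved size $O(n\log n)$ with 3 hops and $O(n)$ with 5 hops.

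Linear size with \emph{some} constant stretch can be read off from several structural theorems.
\begin{itemize}
\item Davies~\cite{Davies} and, independently, Chang, Conroy, Tan, and Zheng~\cite{CCTZ} showed that the metric of a string graph is within a constant factor of the metric of a planar graph on the same vertices. Replacing the edges of that planar graph by short paths gives a spanner of size $O(n)$. The distortion constants stated in both papers exceed $10^5$.
\item Dvo\v{r}\'ak and Norin~\cite{DN} bounded the asymptotic dimension of intersection graphs of fat convex sets. This gives size $O(n)$, with a stretch that depends on the dimension and the fatness. See~\cite{HIMW} for the asymptotic dimension of graphs excluding an induced minor.
\item Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL} partitioned every graph with no $K_{h,h}$ induced minor into connected parts, each inside a ball of radius 4, whose contraction has bounded degeneracy. This gives 17 hops and size $O_h(n)$. The bound carries over to fat objects by Lemmas~\ref{lem:shift} and~\ref{lem:aligned} below, but not to string graphs, which contain all complete bipartite graphs.
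\end{itemize}

\subparagraph*{Main questions.}
Chan and Huang closed their paper by asking whether their bounds can be made linear, or whether there is a lower bound of inverse Ackermann type. In view of the results above, what remains is the following.
\begin{enumerate}
\item What is the smallest hop stretch that allows size $O(n)$ for string graphs?
\item What is it for fat objects, and does it grow with the dimension or the fatness?
\end{enumerate}
To our knowledge, it had not been ruled out that the answer is 3 in both cases.\footnote{Table~1 in the arXiv version of~\cite{BCHST} lists an $\omega(n)$ lower bound for hypercubes in $\R^4$ and any constant stretch, attributed to hypercube graphs of large girth. That entry conflicts with Theorem~\ref{thm:fat}, and the girth argument does not apply: every neighbor of a smallest axis-aligned hypercube contains one of its corners, so triangle-free intersection graphs of hypercubes in $\R^d$ have at most $2^dn$ edges.}

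\subparagraph*{Main new results.}
We show that the answer is 5 in both cases. On the positive side, we obtain:
\begin{itemize}
\item 5-hop spanners of size $O(n)$ for all string graphs;
\item 5-hop spanners of size $O_{d,c}(n)$ for $c$-fat objects in $\R^d$.
\end{itemize}
On the negative side, with $\alpha(n)$ the inverse Ackermann function, we obtain:
\begin{itemize}
\item an $\Omega(n\alpha(n))$ lower bound for 4-hop spanners of horizontal and vertical segments;
\item an $\Omega(n\alpha(n))$ lower bound for 4-hop spanners of fat convex polygons in the plane.
\end{itemize}
Thus both alternatives in Chan and Huang's question occur, one on each side of the threshold. The threshold is also exactly 5 for every class between axis-parallel segments and strings, such as rectangles, arbitrary segments, and planar convex sets.

\subparagraph*{More new results.}
The upper bound for fat objects follows from one for all graphs with no $K_{h,h}$ induced minor. The lower bound for polygons follows from one for chordal graphs, which shows that the stretch 5 of Peleg and Sch\"affer cannot be lowered. For 3 hops we prove the larger lower bound $\Omega(n\log\log n)$. Table~\ref{tbl} collects the results.

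\subparagraph*{Techniques.}
The upper bounds start from the iterated breadth-first layering of Klein, Plotkin, and Rao~\cite{KPR}, which has been applied to string graphs and induced minors in~\cite{Lee,CCEL}. (The decomposition in~\cite{Lee} has an error; see~\cite{DRSW} for repaired separator and decomposition theorems. We need neither.) Each round keeps two consecutive layers and leaves behind a connected \emph{wall}. In every round, one endpoint of each surviving edge is at distance 2 from the wall, so some endpoint is that close to at least half of the walls. We show that all vertices close to the same walls lie within distance 2 of a constant number of \emph{hubs}. An edge is then spanned by $2+3$ hops through a hub. The difficulty for strings is that a string leading to one wall may cross another wall, so no forbidden minor appears. We get around this with an extremal cycle and a parity argument (Section~\ref{sec:string}). For fat objects, we use shifted quadtrees~\cite{Chan}, as Chan and Huang did, and then exclude an induced minor (Section~\ref{sec:fat}).

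The double recursion behind the 4-hop lower bounds (Section~\ref{sec:lower}) is modeled on the classical constructions for path compression and Davenport--Schinzel sequences~\cite{Tarjan,HS}. We analyze it by letting each spanner edge mark a few tree nodes and showing that each mark helps only a constant number of edges.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|l|l|}
\hline
 & hop stretch & size & \\\hline
String graphs & 5 & $O(n)$ & Theorem~\ref{thm:string}\\\hline
No $K_{h,h}$ induced minor & 5 & $2^{O(h)}n$ & Theorem~\ref{thm:khh}\\\hline
$c$-fat objects in $\R^d$ & 5 & $O_{d,c}(n)$ & Theorem~\ref{thm:fat}\\\hline
Horizontal and vertical segments & 4 & $\Omega(n\alpha(n))$ & Theorem~\ref{thm:seg}\\\hline
Chordal graphs, fat convex polygons & 4 & $\Omega(n\alpha(n))$ & Theorems~\ref{thm:chordal4}, \ref{thm:polygon}\\\hline
Chordal graphs, fat convex polygons & 3 & $\Omega(n\log\log n)$ & Theorems~\ref{thm:chordal3}, \ref{thm:polygon}\\\hline
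\end{tabular}
\vspace{1ex}
\caption{Upper bounds and worst-case lower bounds proved in this paper.}
\label{tbl}
\end{table}

\section{String Graphs}\label{sec:string}

We use the standard combinatorial description of a finite string graph $G$ (see, e.g.,~\cite{Lee,Davies}). There is a finite planar graph $\Pi$ such that the vertices of $G$, called \emph{strings}, are connected subgraphs of $\Pi$, and two strings are adjacent exactly when they share a vertex.

Two vertex sets of a graph are \emph{anticomplete} if they are disjoint and no edge joins them. To \emph{connect} two vertices means to add a shortest path of $G$ between them to $\GG$.

We begin with a 28-hop spanner of linear size, and then use it as a subroutine to bring the stretch down to 5.

\subsection{28-Hop Spanner with $O(n)$ Size}

\begin{definition}
A \emph{cover} of a graph $G$ is a family of pairs $(X,\rho)$, where $\rho\in V(G)$ and $X$ is a subset of the component of $\rho$, such that every edge has both endpoints in some $X$. It has \emph{overlap} $s$ if every vertex is in at most $s$ of the sets $X$. It has \emph{radius} $R$ if, in every pair, all vertices of $X$ are within distance $R$ of $\rho$ in $G$.
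\end{definition}

Covers of constant overlap and radius for string graphs follow from~\cite{Davies,CCTZ}. We give a short direct construction, which combines the layering of~\cite{KPR} with the idea of cutting strings along a deleted region, called shattering in~\cite{CCTZ}.

A \emph{piece} is a connected subgraph of a designated string, its \emph{owner}. A call at depth $a\in\{0,1,2,3\}$ receives a set $X$ of strings, a family $\PP$ of pieces, and connected subgraphs $D_1,\dots,D_a$ of $\Pi$, satisfying two invariants:
\begin{enumerate}
\item[(i)] The subgraphs $D_1,\dots,D_a$ are disjoint from each other and from all pieces.
\item[(ii)] Every $x\in X$ is itself a piece, owned by $x$. Let $\Sigma(x)$ be the union of the pieces within distance $2a$ of $x$ in the intersection graph of $\PP$. Then an edge of $\Pi$ joins $\Sigma(x)$ to each of $D_1,\dots,D_a$.
\end{enumerate}
The first call has $a=0$ and $X=\PP=V(G)$.

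\begin{center}
{\bf Cover Construction}
\end{center}
\begin{enumerate}
\item If $a<3$, do the following in each component of the intersection graph of $\PP$. Pick a root piece, let $\lev(\cdot)$ be the distance from the root, and let $X_i=\{x\in X:\lev(x)\in\{i,i+1\}\}$. For each $i\ge0$ with $X_i\neq\emptyset$:
\begin{enumerate}
\item If $i\le 2a+1$, output $X_i$ paired with the owner of the root.
\item Otherwise, let $D_{a+1}$ be the union of the pieces of level at most $i-2a-2$. Delete the vertices of $D_{a+1}$ from every piece, take the resulting components as the new pieces, and recurse on $X_i$.
\end{enumerate}
\item If $a=3$, choose a maximal set $X^*\subseteq X$ of strings at pairwise distance at least 14 in $G$. For each $\rho\in X^*$, output the set of strings of $X$ within distance 14 of $\rho$, paired with $\rho$.
\end{enumerate}

\subparagraph*{Invariants.}
Step 1(b) clearly preserves (i). For (ii), let $x\in X_i$. Pieces of level at least $i-2a$ are disjoint from $D_{a+1}$ and stay intact. They include all pieces forming $\Sigma(x)$. Follow a shortest path from $x$ toward the root until it reaches a piece $P$ of level $i-2a-1$. This takes at most $2a+2$ steps, and all pieces before $P$ stay intact. Since $P$ is connected and meets $D_{a+1}$, every component of $P-D_{a+1}$ is joined to $D_{a+1}$ by an edge. One of these components meets the piece preceding $P$, which proves (ii).

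\subparagraph*{Radius and overlap.}
Intersecting pieces have equal or adjacent owners, so the sets output in step~1 have radius at most 6. Every edge inside $X$ is inside some $X_i$. In step~2, every string of $X$ is within distance 13 of $X^*$, so every edge inside $X$ is inside an output set. Hence we get a cover of radius 14.

The connected subgraphs $\Sigma(\rho)$ for $\rho\in X^*$ are pairwise disjoint, since a common vertex would put two strings of $X^*$ within distance $6+1+6$. Three of them would form a $K_{3,3}$ minor of $\Pi$ with $D_1,D_2,D_3$. So $|X^*|\le2$. Each string therefore enters at most two sets at each of the four depths, and the overlap is at most $2^4$.

\begin{lemma}\label{lem:cover}
Every string graph has a cover of overlap 16 and radius 14.
\end{lemma}

Connecting all of $X$ to $\rho$ in every pair gives a 28-hop spanner with at most $224n$ edges.

\subsection{From Covers to 5 Hops}

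This subsection applies to any graph $G$. We allow $R=\infty$, which imposes no restriction on the radius.

\begin{definition}
A \emph{$(q,R)$-configuration} in $G$ consists of:
\begin{itemize}
\item pairwise anticomplete sets $W_1,\dots,W_q$ (the \emph{walls}) and $B$, each inducing a connected subgraph of radius at most $R$;
\item a set $U\subseteq B$;
\item for each $u\in U$ and $b\in\{1,\dots,q\}$, a neighbor $t_b(u)$ of $u$, outside $B$ and all walls, that has a neighbor in $W_b$ and none in $W_1,\dots,W_{b-1}$.
\end{itemize}
A \emph{hub set} is a set of vertices such that every $u\in U$ is within distance 2 of one of them in $G$.
\end{definition}

Assume that every induced subgraph of $G$ has a cover of overlap $s$ and radius $R$, and that every $(q,R)$-configuration has a hub set of size at most $p$. Put $r=2q-1$. A call at depth $a\in\{0,\dots,r\}$ receives a vertex set $Y_a$, together with the walls $W_1,\dots,W_a$ and \emph{fronts} $F_1,\dots,F_a$ created by its ancestors. Initially $Y_0=V(G)$.

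\begin{center}
{\bf Spanner Construction}
\end{center}
\begin{enumerate}
\item Take a cover of $G[Y_a]$ of overlap $s$ and radius $R$. Perform step 2 or 3 for each of its pairs $(X,\rho)$, where $\lev(\cdot)$ denotes distance from $\rho$ in $G[Y_a]$.
\item If $a<r$, connect to $\rho$ every vertex of $X$ of level at most 2. For every $i\ge2$ that is the level of a vertex of $X$, recurse with
\begin{align*}
Y_{a+1}&=\{x\in X:\lev(x)\in\{i,i+1\}\},\\
F_{a+1}&=\{x\in X:\lev(x)=i\},\\
W_{a+1}&=\{w\in Y_a:\lev(w)\le i-2\}.
\end{align*}
\item If $a=r$, let $B$ consist of the vertices of $Y_r$ whose level is finite and at most $R$. For every $q$-element set $S\subseteq\{1,\dots,r\}$, the walls $W_b$ with $b\in S$ (in increasing order), the set $B$, and the set $U=X\cap\bigcap_{b\in S}F_b$ form a configuration. Choose a hub set of size at most $p$ for it. Connect each vertex of $X$ to each of these hubs that is within distance 3 of it.
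\end{enumerate}

We check that step 3 does produce $(q,R)$-configurations. Each wall, as well as $B$, is a ball of radius at most $R$ in an induced subgraph. The wall $W_b\subseteq Y_{b-1}$ is anticomplete to $Y_b$, which contains $B$ and all later walls. For $u\in F_b$, let $t_b(u)$ be a neighbor of $u$ of level $i-1$ in the layering that defined $F_b$. It has a neighbor in $W_b$ and lies in neither $W_b$ nor $Y_b$. It does lie in $Y_{b-1}$, which is anticomplete to all earlier walls.

\subparagraph*{Hop stretch.}
Follow an edge $uv$ down the recursion. At each depth, choose a pair with $u,v\in X$, and let $i=\min\{\lev(u),\lev(v)\}$. If $a<r$ and $i\le1$, then step 2 joins $u$ and $v$ through $\rho$ by at most 4 hops. If $a<r$ and $i\ge2$, then both vertices enter $Y_{a+1}$, and at least one enters $F_{a+1}$. So if the edge reaches depth $r=2q-1$, one endpoint, say $u$, lies in at least $q$ fronts. Then some hub chosen in step 3 is within distance 2 of $u$, and hence within distance 3 of $v$. Both vertices are connected to it, which gives 5 hops.

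\subparagraph*{Sparsity.}
The sets $Y_a$ at depth $a$ have total size at most $(2s)^an$. Step 2 adds $O((2s)^rn)$ edges over all calls, and step 3 adds at most $3p\cdot2^r\cdot s(2s)^rn$. We have proved:

\begin{lemma}\label{lem:layer}
If every induced subgraph of an $n$-vertex graph $G$ has a cover of overlap $s$ and radius $R$, and every $(q,R)$-configuration in $G$ has a hub set of size at most $p$, then $G$ has a 5-hop spanner of size $O(p(4s)^{2q}n)$.
\end{lemma}

\subsection{5-Hop Spanner with $O(n)$ Size}

For strings, two walls are enough.

\begin{lemma}\label{lem:hubs}
In a string graph, every $(2,R)$-configuration with $R<\infty$ has a hub set of size at most $4R+6$.
\end{lemma}
\begin{proof}
Draw $\Pi$ on the sphere. Let $C$ and $A$ be the unions of the strings in $W_1$ and $W_2$, respectively, and write $B$ also for the union of the strings in $B$. These are three disjoint connected subgraphs of $\Pi$. For $u\in U$, the connected subgraph $T(u)=t_1(u)\cup u\cup t_2(u)$ meets all three. It suffices to find at most $4R+6$ strings such that every $T(u)$ meets one of them.

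Let $Z$ be a closed walk in $\Pi$ that avoids $C$, and let $x$ be a point not on $Z$. Say that $Z$ \emph{encloses} $x$ if a generic curve from $x$ to $C$ crosses $Z$ an odd number of times, counting repeated edges with multiplicity. This parity does not depend on the curve, is constant on connected sets that avoid $Z$, and is additive when walks avoiding $x$ are added modulo 2. If $T(u)$ contains a point enclosed by $Z$, then $T(u)$ meets $Z$, because it also meets $C$.

Fix a vertex of a central string of $W_2$. For each vertex $x$ of $A$, choose a walk $\beta_x$ in $A$ from the fixed vertex to $x$ that is contained in the union of at most $R+1$ strings. Choose such walks in $B$ as well.

\emph{Case 1: some closed walk in $A$ encloses $B$, or some closed walk in $B$ encloses $A$.}
The two possibilities are symmetric, so consider the first. Modulo 2, the walk is the sum, over its edges $xy$, of the closed walks formed by $\beta_x$, $xy$, and $\beta_y$. One of these must enclose $B$. It is contained in at most $2R+3$ strings, and every $T(u)$ meets it.

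\emph{Case 2: otherwise.}
The string $t_2(u)$ meets $A$ and $B$ and avoids $C$. Choose in it a path $\tau(u)$ from $A$ to $B$ whose interior avoids $A\cup B$. If no two of these paths have disjoint interiors, a single string $t_2(u_0)$ meets every $T(u)$, and we are done.

Otherwise, fix spanning trees of $A$ and $B$. Two of the paths, $\tau$ and $\tau'$, with disjoint interiors form a unique cycle $Z(\tau,\tau')$ with these trees. The \emph{inside} of this cycle is the side not containing $C$. Choose $\tau,\tau'$ so that the inside is maximal under inclusion. Obtain a closed walk $Z$ from $Z(\tau,\tau')$ by replacing each of its two tree paths, with ends $x,y$ say, by the walk formed by $\beta_x$ and $\beta_y$. Then $Z$ is contained in at most $2+4(R+1)$ strings. We claim that every $T(u)$ meets $Z$.

This is clear if $\tau''=\tau(u)$ meets $\tau$ or $\tau'$, so suppose it does not. The two trees together with $\tau,\tau',\tau''$ contain a theta graph, whose three cycles are $Z(\tau,\tau')$, $Z(\tau,\tau'')$, and $Z(\tau',\tau'')$. The set $C$ lies in one of its three faces. If the interior of $\tau''$ were outside $Z(\tau,\tau')$, that face would be bounded by one of the other two cycles, and this cycle would have a strictly larger inside. Hence $Z(\tau,\tau')$ encloses every interior point $x$ of $\tau''$.

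Modulo 2, the walks $Z$ and $Z(\tau,\tau')$ differ by a closed walk in $A$ and a closed walk in $B$. The first does not enclose $x$, because part of $\tau''$ joins $x$ to $B$ while avoiding $A$, and we are not in Case 1. By symmetry, neither does the second. So $Z$ encloses $x\in T(u)$, and the claim follows.
\end{proof}

Induced subgraphs of string graphs are string graphs. By Lemmas~\ref{lem:cover} and~\ref{lem:hubs}, we may apply Lemma~\ref{lem:layer} with $s=16$, $R=14$, $q=2$, and $p=62$.

\begin{theorem}\label{thm:string}
Every $n$-vertex string graph has a 5-hop spanner of size $O(n)$.
\end{theorem}

\subparagraph*{Remarks.}
The constant in Theorem~\ref{thm:string} is large, and we have made no effort to reduce it. The cover construction uses only the absence of a $K_{3,3}$ minor in $\Pi$; the embedding is needed only in Lemma~\ref{lem:hubs}.

\section{Fat Objects in $\R^d$}\label{sec:fat}

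\subsection{5-Hop Spanner for Graphs with No $K_{h,h}$ Induced Minor}

A \emph{$K_{h,h}$ induced minor} consists of $2h$ disjoint connected vertex sets, called \emph{branch sets}, divided into two sides of $h$ sets each. Sets on the same side are anticomplete, and sets on opposite sides are joined by an edge.

Let $G$ have no such minor. The components of any induced subgraph form a cover of overlap 1 and radius $\infty$. Consider an $(h,\infty)$-configuration, and let $T(u)=\{u,t_1(u),\dots,t_h(u)\}$ for $u\in U$. This set is connected, disjoint from the walls, and joined to every wall by an edge. So no $h$ of these sets are pairwise anticomplete. Take a maximal pairwise anticomplete family of them. Its union has at most $(h-1)(h+1)$ vertices, and every $T(u)$ intersects this union or has a neighbor in it. The union is therefore a hub set. Lemma~\ref{lem:layer} with $s=1$, $q=h$, and $p=h^2$ gives:

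\begin{theorem}\label{thm:khh}
Every $n$-vertex graph with no $K_{h,h}$ induced minor has a 5-hop spanner of size $2^{O(h)}n$.
\end{theorem}

\subsection{5-Hop Spanner with $O_{d,c}(n)$ Size}

We adopt the notion of fatness from~\cite{Chan,CH}, which assumes neither convexity nor connectivity. Hypercubes are axis-aligned. The \emph{side length} of an object, assumed positive, is that of a smallest hypercube containing it.

\begin{definition}
A family of objects is \emph{$c$-fat} if, for each hypercube $\gamma$, the objects that meet $\gamma$ and have side length at least that of $\gamma$ can be pierced by $c$ points.

A \emph{quadtree cell} is a set $2^j(x+[0,1)^d)$ with $j\in\Z$ and $x\in\Z^d$. An object of side length $\ell$ is \emph{$C$-aligned} if some quadtree cell of side length at most $C\ell$ contains it.
\end{definition}

\begin{lemma}[Quadtree shifting~\cite{Chan}]\label{lem:shift}
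Let $D>d$ be odd. For each object $u\subset[0,1)^d$, the translate $u+(j/D,\dots,j/D)$ is $2D$-aligned for all but at most $d$ values $j\in\{0,\dots,D-1\}$.
\end{lemma}

\begin{lemma}\label{lem:aligned}
Let $C$ be a positive integer. The intersection graph of a $c$-fat family of $C$-aligned objects in $\R^d$ has no $K_{h,h}$ induced minor with $h>cC^d$.
\end{lemma}
\begin{proof}
Assign to each object a cell witnessing that it is aligned, and recall that intersecting quadtree cells are nested. Suppose there is a $K_{h,h}$ induced minor. In each branch set pick a largest assigned cell. Let $\gamma$ be a smallest of the $2h$ picked cells, let $\ell$ be its side length, and let $A$ be the branch set it came from. Since $A$ is connected, all its objects lie in $\gamma$.

Each branch set on the opposite side contains an object that meets $\gamma$, and an object whose cell has side length at least $\ell$. Walk inside the branch set from the former to the latter, and stop at the first object whose cell has side length at least $\ell$. By induction along the walk, every earlier object meets $\gamma$ and so, having a smaller cell, lies inside $\gamma$. Thus the object at which we stop meets $\gamma$, and its side length is at least $\ell/C$.

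We have found $h$ pairwise disjoint objects of side length at least $\ell/C$ that meet $\gamma$. Covering $\gamma$ by $C^d$ hypercubes of side length $\ell/C$ shows that $cC^d$ points pierce them, so $h\le cC^d$.
\end{proof}

Rescale the input into $[0,1)^d$ and take $D=2d+1$. For each $j$, apply Theorem~\ref{thm:khh} with $h=c(2D)^d+1$ to the objects that are $2D$-aligned after the $j$-th shift. By Lemma~\ref{lem:shift}, any two objects are aligned for a common $j$, so the union of these $D$ spanners is a spanner of the whole graph.

\begin{theorem}\label{thm:fat}
Every intersection graph of $n$ objects forming a $c$-fat family in $\R^d$ has a 5-hop spanner of size $O_{d,c}(n)$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

Fix an integer $k\ge3$. All our examples come from a rooted tree with a family of \emph{routes}. A route $\pi$ is a downward path that ends at a leaf and has distinguished nodes $z_1(\pi),z_2(\pi),\dots$, its \emph{stops}, listed from top to bottom. The first and last nodes of $\pi$ are stops. \emph{Section} 1 of $\pi$ is $\{z_1(\pi)\}$. For $i\ge2$, section $i$ runs from just below $z_{i-1}(\pi)$ down to $z_i(\pi)$.

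\begin{definition}
A tree with routes is \emph{regular} if every route has $k$ stops, exactly one route ends at each leaf, and the following holds at each internal node $z$ for some $N=N_z\ge1$: the node $z$ has $k^2N$ children, and exactly $N$ of the routes that stop at $z$ continue to each child.
\end{definition}

A \emph{demand} is a pair $(\pi,i)$ with $1\le i\le k-1$. A regular tree with $L$ leaves has $(k-1)L$ demands. We will build graphs with $O(L)$ vertices in which each spanner edge accounts for $O(1)$ demands. The case of 3 hops serves as a warm-up.

\subsection{$\Omega(n\log\log n)$ Size for 3 Hops in Chordal Graphs}\label{sec:three}

Let $\TT$ be a regular tree with $L$ leaves.

\begin{center}
{\bf Chordal Graph Construction}
\end{center}
\begin{enumerate}
\item At each internal node $z$, with $N=N_z$, index the children by $\{0,\dots,k-1\}\times\Z_{kN}$. For each child, number from $0$ to $N-1$ the routes that stop at $z$ and continue to that child.
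\item For each $t\in\{0,\dots,N-1\}$ and $y\in\Z_{kN}$, take route number $t$ into each of the $k$ children $(x,y+tx)$. The parts of these routes from $z$ downward are the \emph{legs} of a subtree, which we call a \emph{spider} with \emph{top} $z$.
\item Regard each leaf as a one-node spider with no legs. Let $G(\TT)$ be the intersection graph of all spiders.
\end{enumerate}

As an intersection graph of subtrees of a tree, $G(\TT)$ is chordal~\cite{Gavril}, and it is a string graph. Each demand $(\pi,i)$ gives exactly one leg, of a spider that we denote by $o_i(\pi)$. We say that this leg \emph{belongs to} $\pi$. Hence $G(\TT)$ has $L+(k-1)L/k<2L$ vertices. The neighbors of the leaf of $\pi$ are $o_1(\pi),\dots,o_{k-1}(\pi)$.

Two spiders with the same top share at most one child of it. Indeed, for equal $t$ they share none, and for $t\ne t'$ two common children would give $kN\mid(t-t')(x-x')$, although $0<|(t-t')(x-x')|<kN$. If two intersecting spiders have different tops, their intersection lies in one leg of the higher one. So in all cases, \emph{two distinct intersecting spiders meet in a downward path}.

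\subparagraph*{Marks.}
Let $\GG$ be a subgraph of $G(\TT)$. For each ordered pair $(o,o')$ of spiders adjacent in $\GG$ with $o\cap o'\ne\{\tp(o)\}$, exactly one leg of $o$ contains $o\cap o'$. On this leg, \emph{mark} the node $\tp(o)$ and both ends of $o\cap o'$. Each leg keeps its own set of marks, and there are at most $6|E(\GG)|$ marks in total.

Call a demand $(\pi,i)$ \emph{local} if some leg belonging to $\pi$ has a mark in section $i$ or $i+1$ of $\pi$. At most $12|E(\GG)|$ demands are local.

\begin{lemma}\label{lem:local}
Let $(\pi,i)$ be a demand that is not local. Put $z=z_i(\pi)$ and $u=o_i(\pi)$. Let $v$ be the leaf of $\pi$, and let $T'$ be the subtree rooted at the child of $z$ on $\pi$.
\begin{enumerate}
\item[(a)] Every neighbor of $u$ in $\GG$ avoids $T'$.
\item[(b)] If $b,c,u$ is a path in $\GG$, and $b$ meets $T'$ and has its top strictly above $z$, then $z$ is marked on the leg of $b$ through $z$.
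\item[(c)] Every path from $v$ to $u$ in $\GG$ has at least 4 edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose a neighbor $c$ meets $T'$. Then $c\cap u$ meets $T'$, because either $c\subseteq T'$ or $c$ contains the root of $T'$. So $z=\tp(u)$ is marked on the leg of $u$ belonging to $\pi$, and the demand is local.

(b) All nodes of $b$ strictly below $z$ are in $T'$. The spider $c$ meets $u$ and avoids $T'$. If it did not contain $z$, it would lie under another child of $z$ and miss $b$. So $b\cap c$ contains $z$ and avoids $T'$, which makes $z$ its lower end.

(c) Both $v$ and its neighbors meet $T'$, so by (a) the path has at least 3 edges. Suppose it is $v,a,c,u$. Then $a=o_j(\pi)$ for some $j\ne i$. Since $a$ meets $c$, it leaves $T'$, so $j<i$. By (b), $z$ is marked on the leg of $a$ belonging to $\pi$, and the demand is local.
\end{proof}

The spiders $u$ and $v$ are adjacent in $G(\TT)$. So if $\GG$ is a 3-hop spanner, all demands are local, and $|E(\GG)|\ge(k-1)L/12$.

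It remains to find a small regular tree. Let $\TT_1$ be a single node. If $\TT_j$ has $N_j$ leaves, let $\TT_{j+1}$ be a root with $k^2N_j$ copies of $\TT_j$ below it. In $\TT_k$, take all root-to-leaf paths as routes and all their nodes as stops. This tree is regular. Since $k^2N_{j+1}=(k^2N_j)^2$, it has at most $k^{2^k}$ leaves. Given $n$, choose the largest $k$ with $2k^{2^k}\le n$, so that $k=\Omega(\log\log n)$. Take as many disjoint copies of $G(\TT_k)$ as fit, and pad with isolated vertices.

\begin{theorem}\label{thm:chordal3}
For all large $n$, there is an $n$-vertex chordal graph whose 3-hop spanners all have size $\Omega(n\log\log n)$.
\end{theorem}

\subsection{$\Omega(n\alpha(n))$ Size for 4 Hops in Horizontal and Vertical Segments}

For 4 hops we need a much larger tree. For $j\ge1$ and $m\ge0$ we define a tree $\SSS(j,m)$ in which every route has $j$ stops and exactly $m$ routes end at each leaf.

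\begin{center}
{\bf Tree Construction}
\end{center}
\begin{enumerate}
\item If $j=1$ or $m=0$, then $\SSS(j,m)$ is a single node carrying $m$ one-node routes.
\item Otherwise, let $N$ be the number of leaves of $\SSS(j,m-1)$, and let $M=k^2N^2$. Take one copy $\Gamma$ of $\SSS(j-1,M)$. Below each leaf $z$ of $\Gamma$, attach $k^2N$ copies of $\SSS(j,m-1)$, with their routes, making their roots the children of $z$.
\item There are now $M$ leaves below $z$, and $M$ routes of $\Gamma$ end at $z$. Extend these routes, one to each of these leaves. The new endpoint of a route becomes its $j$-th stop.
\end{enumerate}

Let $\SSS=\SSS(k,1)$, and let $L$ be its number of leaves. A node receives stops only while it is a leaf, and it receives children in a single execution of step 2. At that moment, the routes that stop at it are exactly those that end at it. Step 3 then sends them to distinct leaves. Hence $\SSS$ is regular and has the following property:
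\begin{equation}\label{eq:diverge}
\text{two routes with a common stop never have their next stops on one downward path.}
\end{equation}

\subparagraph*{Size of the tree.}
Let $\Ack_1(x)=2^x$, and let $\Ack_{j+1}(x)$ be the result of applying $\Ack_j$ to 1 a total of $x$ times. Put $\alpha(n)=\min\{j:\Ack_j(j)\ge n\}$. We show by induction that $\SSS(j,m)$ has at most $\Ack_j(k+5m)$ leaves. This is clear in step 1. Otherwise write $f=\Ack_{j-1}$ and $x=\Ack_j(k+5m-5)$, so that $x\ge\max\{N,k\}$, and let $f^{(t)}$ be the $t$-fold iterate. Since $f(y)\ge2^y$, we have $k+5M\le6x^4\le f^{(3)}(x)$. The number of leaves is thus at most
\[
M\cdot f(k+5M)\ \le\ \bigl(f^{(4)}(x)\bigr)^2\ \le\ f^{(5)}(x)\ =\ \Ack_j(k+5m).
\]
In particular $3L\le\Ack_k(k+6)$. So the choice $k=\alpha(n)-7$ gives $3L\le n$.

\subparagraph*{Witnesses.}
Let $\lambda$ be a downward path in $\SSS$ with a set $Z\subseteq\lambda$ of marked nodes. We say that $\lambda$ \emph{witnesses} the demand $(\pi,i)$ if $z_i(\pi)\in Z$ and at least one of the following holds:
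\begin{enumerate}
\item[(W1)] $z_{i+1}(\pi)\in\lambda$;
\item[(W2)] $Z$ contains a node of $\pi$ that lies above section $i$.
\end{enumerate}

\begin{lemma}\label{lem:witness}
The path $\lambda$ witnesses at most $2|Z|$ demands.
\end{lemma}
\begin{proof}
By \eqref{eq:diverge}, each node of $Z$ is the stop $z_i(\pi)$ of at most one demand satisfying (W1).

For (W2), we prove the following for every $\SSS(j,m)$ and every set $Z$ on a downward path: at most $\max\{|Z|-1,0\}$ pairs $(\pi,i)$ with $i\le j$ satisfy both $z_i(\pi)\in Z$ and (W2). A one-node tree has no such pair. Otherwise $Z$ consists of a part $Z_1$ in $\Gamma$ and a part $Z_2$ in a single attached copy. A counted pair is one of three kinds: a counted pair for $Z_1$ in $\Gamma$, a counted pair for $Z_2$ in the copy, or the last stop of a route extended in step 3. There is at most one pair of the third kind, since $Z$ contains at most one leaf and one extended route ends there. Moreover, such a pair requires both $Z_1$ and $Z_2$ to be nonempty. If one part is empty, induction gives the bound directly. If neither is, the total is at most $(|Z_1|-1)+(|Z_2|-1)+1$.
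\end{proof}

\subparagraph*{The segments.}
Draw $\SSS$ without crossings and number its leaves $1,\dots,L$ from left to right. Represent a node at depth $\delta$ whose descendant leaves are $x,\dots,x'$ by the horizontal segment $[x-\frac13,x'+\frac13]\times\{-\delta\}$. Represent a route that runs from depth $\delta$ to leaf $x$ at depth $\delta'$ by the vertical segment $\{x\}\times[-\delta',-\delta]$. The intersection graph is bipartite, and a node is adjacent to a route exactly when it lies on the route. Internal nodes have at least two children, so there are at most $3L$ segments.

Let $\GG$ be a 4-hop spanner. By parity, it is a 3-hop spanner. On each route, mark its neighbors in $\GG$, for a total of $|E(\GG)|$ marks. For at most $2|E(\GG)|$ demands $(\pi,i)$, the route $\pi$ has a mark in section $i$ or $i+1$. For any other demand, the edge between $z_i(\pi)$ and $\pi$ is absent, so $\GG$ contains a path $z_i(\pi),\lambda,y,\pi$, where $\lambda$ is a route and $y$ is a node. Both $z_i(\pi)$ and $y$ are marked on $\lambda$. As $y$ is marked on $\pi$, it lies below $z_{i+1}(\pi)$ or above section $i$. In either case $\lambda$ witnesses the demand. Lemma~\ref{lem:witness} now gives $(k-1)L\le4|E(\GG)|$. Taking $k=\alpha(n)-7$, disjoint copies, and padding as before, we conclude:

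\begin{theorem}\label{thm:seg}
For all large $n$, there are $n$ horizontal and vertical segments such that all 4-hop spanners of their intersection graph have size $\Omega(n\alpha(n))$.
\end{theorem}

\subsection{$\Omega(n\alpha(n))$ Size for 4 Hops in Chordal Graphs}

Let $\GG$ be a 4-hop spanner of $G(\SSS)$, and mark the legs as in Section~\ref{sec:three}.

\begin{lemma}\label{lem:four}
Every demand that is not local is witnessed by a leg.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:local}, and write $z_j$ for $z_j(\pi)$. By that lemma, $\GG$ contains a path $v,a,b,c,u$ on five distinct vertices, and $c$ avoids $T'$. We have $a=o_j(\pi)$ for some $j$. The edge $va$ marks $z_j$ on a leg belonging to $\pi$, so $j\notin\{i,i+1\}$.

\emph{Case 1: $b$ meets $T'$.}
Since $b$ also meets $c$, it contains $z$ and the root of $T'$. We claim that it contains $z_{i+1}$. If $j>i+1$, this holds because $a$ lies below $z_{i+1}$. If $j<i$, then $a\cap b$ contains the root of $T'$, and its lower end is marked on the leg of $a$ belonging to $\pi$. That end cannot be in section $i+1$, so it is below $z_{i+1}$. This proves the claim.

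The top of $b$ is not $z$. Otherwise, by \eqref{eq:diverge}, its leg through $z_{i+1}$ would belong to $\pi$, forcing $b=u$. So Lemma~\ref{lem:local}(b) applies, and $z$ is marked on the leg of $b$ through $z$. This leg satisfies (W1).

\emph{Case 2: $b$ avoids $T'$.}
Then $a$ leaves $T'$, so $j<i$. The spider $b$ avoids section $i$, for otherwise the lower end of $a\cap b$ would be a mark in section $i$ on the leg of $a$ belonging to $\pi$. Let $T''$ be the subtree rooted at the highest node of section $i$. The part of $a$ in $T''$ lies in section $i$ and $T'$, so $b$ meets $a$ outside $T''$. As $b$ misses the root of $T''$, it avoids $T''$ altogether.

The spider $c$ meets both $b$ and $u$, so it contains the path from $z_{i-1}$ to $z$. Let $\lambda$ be its leg through $z$. The edge $cu$ marks both $z$ and $\tp(c)$ on $\lambda$. If $\tp(c)$ is on $\pi$, then (W2) holds.

Otherwise $\tp(c)$ is strictly above $z_1$, and $a\cap c$ is the path from $z_j$ to $z$. The subtrees $a,b,c$ intersect pairwise, so by the Helly property they share a node $y$. This node lies on $\pi$ above section $i$. The downward path $b\cap c$ contains $y\neq\tp(c)$, so it lies in $\lambda$, and it avoids $T''$. Its lower end is therefore between $y$ and $z_{i-1}$, and is marked on $\lambda$. Again (W2) holds.
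\end{proof}

At most $12|E(\GG)|$ demands are local. By Lemma~\ref{lem:witness}, at most $12|E(\GG)|$ are witnessed by legs. Hence $|E(\GG)|\ge(k-1)L/24$, while $G(\SSS)$ has fewer than $2L$ vertices. With $k=\alpha(n)-7$, disjoint copies, and padding, we obtain:

\begin{theorem}\label{thm:chordal4}
For all large $n$, there is an $n$-vertex chordal graph whose 4-hop spanners all have size $\Omega(n\alpha(n))$.
\end{theorem}

\subsection{Fat Convex Polygons}

\begin{lemma}\label{lem:polygon}
Every intersection graph of subtrees of a tree is the intersection graph of an $O(1)$-fat family of convex polygons in the plane.
\end{lemma}
\begin{proof}
Root the tree. We give each node $w$ an interval $I_w$, with center $x_w$ and length $\varepsilon_w$, starting from $[0,1]$ at the root. Divide $I_w$ into equal cells, one per child, and let $2\delta$ be their length. Give each child the interval of length $\delta^2/6$ centered in its cell. Define the square
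\[
Q_w=I_w\times[x_w^2+2\varepsilon_w,\ x_w^2+3\varepsilon_w].
\]
Since $|p_1^2-x_w^2|\le\varepsilon_w$ for $p_1\in I_w$, every point $(p_1,p_2)\in Q_w$ satisfies $\varepsilon_w\le p_2-p_1^2\le4\varepsilon_w$. Represent a subtree $o$ by the convex hull $P_o$ of the squares of its nodes.

Subtrees with a common node give intersecting polygons. Now let $o$ and $o'$ be disjoint, with $y=\tp(o')$ at least as deep as $\tp(o)$. Then $o$ contains neither $y$ nor any descendant of $y$. Let $2\delta$ be the length of the cell of $y$, and consider the affine function
\[
g(p_1,p_2)=(p_2-p_1^2)+(p_1-x_y)^2.
\]
If $w$ is $y$ or a descendant of $y$, then $g\le5\varepsilon_y<\delta^2$ on $Q_w$. If $w$ is a proper ancestor of $y$, then $g\ge\varepsilon_w\ge2\delta>\delta^2$ on $Q_w$. For any other $w$, we have $|p_1-x_y|\ge\delta$, and so $g\ge\delta^2$ on $Q_w$. Thus $P_o$ and $P_{o'}$ are disjoint.

For fatness, let $w=\tp(o)$. The polygon $P_o$ contains $Q_w$ and lies in $I_w\times[x_w^2-\varepsilon_w,x_w^2+5\varepsilon_w]$, so its side length is at most $6\varepsilon_w$. Suppose $P_o$ has side length at least $\ell$ and meets a square $\gamma$ of side length $\ell$ at a point $p$. Shrink $P_o$ about $p$ to side length $\ell$. By convexity the shrunken copy lies in $P_o$. It also contains a square of side length $\ell/6$ within $L_\infty$-distance $\ell$ of $\gamma$. Hence $O(1)$ points of a grid of spacing $\ell/6$ around $\gamma$ pierce all such polygons.
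\end{proof}

\begin{theorem}\label{thm:polygon}
The lower bounds of Theorems~\ref{thm:chordal3} and~\ref{thm:chordal4} hold for intersection graphs of $O(1)$-fat families of convex polygons in the plane.
\end{theorem}

\subparagraph*{Remarks.}
Replacing $Q_w$ by $Q_w\times[0,\varepsilon_w]^{d-2}$ gives the same lower bounds for $O_d(1)$-fat convex polytopes in every dimension $d\ge2$. So the stretch in Theorem~\ref{thm:fat} is optimal in each of these dimensions, once $c$ exceeds a constant depending on $d$.

An additive 3-spanner is in particular a 4-hop spanner. Theorem~\ref{thm:chordal4} therefore also shows that the error term in the linear-size additive 4-spanners of chordal graphs, due to Chepoi, Dragan, and Yan~\cite{CDY}, is best possible.

\section{Open Questions}

We have located the threshold for linear size, but not the exact growth rate below it. For string graphs, the optimal size lies between $\Omega(n\log\log n)$ and $O(n\log^3n)$ with 3 hops, and between $\Omega(n\alpha(n))$ and $O(n\log^3n)$ with 4 hops.

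Our fat polygons have an unbounded number of vertices. For disks, the smallest stretch allowing linear size is 3, 4, or 5, by Theorem~\ref{thm:fat} and the 2-hop lower bound of Conroy and T\'oth~\cite{CT}. Which is it?

Finally, Theorems~\ref{thm:string} and~\ref{thm:khh} both concern classes that exclude an induced minor. Does every such class have 5-hop spanners of linear size?

\end{document}
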